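\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\YY}{\mathbb Y}
\newcommand{\XX}{\mathbb X}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Characterization of regular 2-D density patches]
{Necessary and sufficient conditions for the regularity of two-dimensional
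density patches in inhomogeneous incompressible viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional inhomogeneous incompressible Navier-Stokes
system with initial density $\eta_1{\bf 1}_{\Om_0}+\eta_2{\bf 1}_{\Om_0^c}$,
where $\eta_1,\eta_2>0$, and with an arbitrary initial velocity of finite
energy. Liao and Zhang gave sufficient conditions for the patch to remain of
class $W^{k+2,p}$. We obtain necessary and sufficient ones. For all $k\geq0$
and $2<p<\infty$, the displacement of the fluid has $k$ tangential derivatives
in $H^2\cap W^{2,p}$ if and only if the initial velocity has $k$ tangential
derivatives in $L^p$. The patch is of class $W^{k+2,p}$ either at all positive
times or at none. If the initial velocity has $k\geq1$ tangential derivatives
in $L^q$ with $2/q<1/2+1/p$, an explicit effective curvature decides which
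case occurs. Finally, every nearby patch of the same area can be reached from
a small initial velocity, so that a rough patch may become smooth instantly.
\end{abstract}
\maketitle

\section{Introduction}

The motion of a planar viscous incompressible fluid with density $\rho$,
velocity $v$ and pressure $\Pi$ is governed by
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\p_t\rho+v\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^2,\\
\rho(\p_tv+v\cdot\na v)-\Delta v+\na\Pi=0,\\
\dive v=0,\\
(\rho,v)|_{t=0}=(\rho_0,v_0).
\end{array}\right.
\end{equation}
Three properties of this system are used below. The density is carried by an
area-preserving flow. The energy
$\frac12\|\sqrt\rho\,v(t)\|_{L^2}^2+\int_0^t\|\na v\|_{L^2}^2\,dt'$ is
constant for regular solutions. And
$(\rho,\mu v,\mu^2\Pi)(\mu^2t,\mu x)$ is a solution whenever $(\rho,v,\Pi)$
is one. Thus $L^2$ is a critical space for $v_0$, and $L^p$ is subcritical for
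$p>2$.

Global weak solutions are constructed in the book of P.-L. Lions \cite{Lions}.
For discontinuous densities, well-posedness was obtained by Danchin and Mucha
\cite{DM12} when the jumps are small, and by Paicu, Zhang and Zhang \cite{PZZ}
for any density between two positive constants and $v_0\in H^s$, $s>0$. Hao,
Shao, Wei and Zhang \cite{HSWZ2} reached the critical case $v_0\in L^2$.

Lions \cite[p.~34]{Lions} asked whether a patch of density keeps the
regularity of its boundary. For two positive densities, Liao and Zhang proved
that $W^{k+2,p}$ regularity persists, first for a small jump \cite{LZ1} and
then for any jump \cite{LZ2}. The main theorem of \cite{LZ2} assumes $k\geq1$,
$2<p<4$, and that the tangential derivatives of $v_0$ of order $\ell\leq k$
belong to $L^2\cap\dot B^{s_\ell}_{2,1}$, with $1>s_0>\dots>s_k>1-2/p$.
Danchin and X.~Zhang \cite{DZ} treated $C^{1,\alpha}$ patches with a small
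jump. Gancedo and Garc\'ia-Ju\'arez \cite{GG} propagated $C^{1,\alpha}$,
$W^{2,\infty}$ and $C^{2,\alpha}$ regularity for any jump, under Sobolev
assumptions on $v_0$. With vacuum, $C^{1,\alpha}$ regularity persists by
\cite{DM19,PT,HSWZ1}. More recently, \v Skondri\'c and Violini \cite{SV}
propagated Lipschitz regularity for $v_0\in\dot B^0_{2,1}$, and Violini
\cite{V} showed that the boundary keeps Hausdorff dimension one for
$v_0\in L^2$.

These results give sufficient conditions, and they go forward in time. Our aim
is to find out exactly when the patch is regular. We fix $\eta_1,\eta_2>0$ and
consider the data
\begin{equation}\label{data}
\rho_0=\eta_1{\bf 1}_{\Om_0}+\eta_2{\bf 1}_{\Om_0^c},\quad
\Om_0\ \text{open and bounded},\quad v_0\in L^2,\quad \dive v_0=0.
\end{equation}
They generate a unique global solution (see Theorem \ref{thmA} below). We
write $\psi(t)$ for its flow and $\Om(t)=\psi(t)(\Om_0)$ for the patch at time
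$t$.

Let $k\geq0$ be an integer and $2<p<\infty$. A \emph{$W^{k+2,p}$ domain} is a
bounded simply connected set $\Om=\{f<0\}$, where the \emph{defining function}
$f\in W^{k+2,p}_{\rm loc}(\R^2)$ is a positive constant outside a disc and
$\na f\neq0$ on $\{f=0\}$. By the trace theorem, this means that $\p\Om$ is a
Jordan curve with a regular parametrization in $W^{k+2-1/p,p}$. For $k\geq1$
and a $C^2$ curve, it means that the curvature belongs to $W^{k-1/p,p}$. We
associate with $f$ the tangent field $Z=\na^\perp f$ and the derivative
$\p_Zg=Z\cdot\na g=\dive(Zg)$.

Our first result identifies the velocities for which the striated regularity
of \cite{LZ2} propagates.

\begin{thm}\label{thm1}
Let $k\geq0$ and $2<p<\infty$. Assume \eqref{data}, and that $\Om_0$ is a
$W^{k+2,p}$ domain with tangent field $Z$. The following statements are
equivalent:
\begin{itemize}
\item[(a)] $\p_Z^\ell v_0\in L^p$ for $0\leq\ell\leq k$;
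\item[(b)] for some $t>0$, $\p_Z^\ell(\psi(t)-\Id)\in H^2\cap W^{2,p}$ for
$0\leq\ell\leq k$;
\item[(c)] for all $t>0$, $\p_Z^\ell(\psi(t)-\Id)\in H^2\cap W^{2,p}$ for
$0\leq\ell\leq k$.
\end{itemize}
When they hold, $\Om(t)$ is a $W^{k+2,p}$ domain for all $t\geq0$.
\end{thm}

The patch can be regular although the flow is not. To describe this situation,
let $W_0$ be the Stokes potential of the initial momentum:
\begin{equation}\label{W0}
-\Delta W_0+\na Q_0=\rho_0v_0,\qquad \dive W_0=0,\qquad \na^2W_0\in L^2.
\end{equation}
The matrix $\na W_0\in H^1_{\rm loc}$ is determined up to a constant. If
$\p\Om_0$ is a $C^2$ curve with arclength $s$, unit tangent ${\bf t}$ and
curvature $\kappa_0={\bf t}\wedge\p_s{\bf t}$, we define the \emph{effective
curvature} as the following distribution on $\p\Om_0$:
\begin{equation}\label{kappa}
\kappa_*=\kappa_0+{\bf t}\wedge(\p_s\na W_0)\,{\bf t}.
\end{equation}

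\begin{thm}\label{thm2}
Let $k\geq0$ and $2<p<\infty$, and assume \eqref{data}.
\begin{itemize}
\item[(1)] If $\Om(t)$ is a $W^{k+2,p}$ domain for one $t>0$, then it is a
$W^{k+2,p}$ domain for every $t>0$.
\item[(2)] Let $k\geq1$, $2<q<p$ and $\frac2q<\frac12+\frac1p$. Suppose that
$\Om_0$ is a $W^{k+2,q}$ domain with tangent field $Z$, and that
$\p_Z^\ell v_0\in L^q$ for $0\leq\ell\leq k$. Then $\Om(t)$ is a $W^{k+2,p}$
domain for $t>0$ if and only if $\kappa_*\in W^{k-1/p,p}(\p\Om_0)$.
\end{itemize}
\end{thm}

Part (1) needs no assumption on $\Om_0$ or $v_0$ beyond \eqref{data}. It says
that regularity can be lost or gained only at the initial instant. In part (2),
every $p>q$ is allowed once $q\geq4$. The last theorem shows that both loss and
gain occur.

\begin{thm}\label{thm3}
Let $2<p<\infty$ and $T,\nu>0$, and let $\Om_0$ be a $W^{2,p}$ domain with
defining function $f_0$. There is $\delta>0$ with the following property. If
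$\Om_1$ has the same area as $\Om_0$ and a defining function $f_1$ with
$\|f_1-f_0\|_{W^{2,p}}<\delta$, then $\Om(T)=\Om_1$ for some divergence-free
$v_0$ with $\|v_0\|_{L^2\cap L^p}<\nu$. If
$f_0,f_1\in W^{k+2,p}_{\rm loc}$, this $v_0$ satisfies condition {\rm(a)} of
Theorem \ref{thm1}.
\end{thm}

\begin{rmk}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{LZ2}. Indeed, the assumptions
made there give $L^2\cap\dot B^{s_\ell}_{2,1}\subset L^p$. Moreover, the
defining function of \cite{LZ2} may be replaced by a function of itself near
$\p\Om_0$ and by constants elsewhere. This multiplies the tangent field by a
bounded factor that is constant along its integral curves. The field
transported in \cite{LZ2} is $X(t)=(\p_Z\psi(t))\circ\psi(t)^{-1}$, and
$\p_X^{\ell-1}X=(\p_Z^\ell\psi)\circ\psi^{-1}$. So (c) gives the striated
regularity proved there. To our knowledge, the implication
(b)$\Rightarrow$(a) and Theorems \ref{thm2} and \ref{thm3} have no counterpart
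in the literature on this problem.
\end{rmk}

\begin{rmk}
\begin{itemize}
\item[(1)] In Theorem \ref{thm3} one may take $\Om_1$ smooth: mollify $f_0$
and add a small multiple of a cut-off function to restore the area. By Theorem
\ref{thm2}, \emph{every $W^{2,p}$ patch becomes $C^\infty$ for all $t>0$ under
some arbitrarily small initial velocity}.
\item[(2)] One may also take $\Om_0$ smooth and $\Om_1$ of class $W^{k+2,p}$
and no better. Hence (a) implies no regularity of $\Om(T)$ beyond
$W^{k+2,p}$.
\item[(3)] We have no explicit criterion for the regularity of the patch that
covers all the data \eqref{data}. Remark \ref{rmk:ex} shows that $\kappa_*$ is
not one. We do not claim that the range of $q$ in Theorem \ref{thm2} is
optimal. Vacuum and bounds as $t\to\infty$ are not treated.
\end{itemize}
\end{rmk}

\begin{rmk}
Striated regularity was brought to patch problems by Chemin \cite{Chemin}, and
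Lagrangian coordinates were applied to discontinuous densities in
\cite{DM12}. Deducing regularity from a smooth solution map and a symmetry
group is an idea of Ebin and Marsden \cite{EM}; see also Angenent \cite{An}.
Our local inversion of $v_0\mapsto\psi(T)$ is a viscous analogue of the
exponential map in \cite{EM}. Steering a set of particles by boundary controls
is studied in \cite{GH,LSZ}; in Theorem \ref{thm3} the only control is $v_0$.
\end{rmk}

\section{Structure and main ideas of the proof}\label{sec2}

\noindent{\bf Conventions.} We put
\[
\e=\tfrac12-\tfrac1p,\quad E=L^2\cap L^p,\quad E^2=H^2\cap W^{2,p},\quad
\|w\|_T=T^{-1}\|w\|_E+\|\na^2w\|_E .
\]
The Gagliardo-Nirenberg inequality gives, for all $T>0$,
\begin{equation}\label{GN}
\|\na w\|_{L^\infty}\lesssim T^\e\|w\|_T .
\end{equation}
The subscript $\sigma$ marks subspaces of divergence-free fields. We write
$\QQ=\na\Delta^{-1}\dive$, $\PP=I-\QQ$ and $D_t=\p_t+v\cdot\na$. The maps
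$\zeta\in\Id+E^2$ with $\det\na\zeta=1$ form a topological group $\cD$ of
$C^1$ diffeomorphisms. Right composition with an element of $\cD$ is a bounded
linear operator on $E$ and on $E^2$.

We rely on the following result.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{HSWZ2}}]\label{thmA}
Let $\rho_0$ lie between two positive constants and let $v_0\in L^2_\sigma$.
Then \eqref{INS} has a global weak solution with
$\sqrt\rho\,v\in C([0,\infty);L^2)$ and
\[
v,\ tD_tv\in L^\infty(\R^+;L^2),\qquad
\na v,\ t^{\frac12}D_tv,\ t\na D_tv\in L^2(\R^+;L^2),
\]
and $t^{\frac12}\na v\in L^2(\R^+;L^\infty)$. It coincides with any solution
on $[0,T]$ that has the same data, belongs to
$L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$ and satisfies the energy inequality.
\end{thm}

The Stokes estimate $\|\na^2v\|_{L^r}\lesssim\|D_tv\|_{L^r}$ and interpolation
show that $t^{\frac12+\e}(D_tv,\na^2v)\in L^2(\R^+;L^p)$. Hence $v$ is locally
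bounded in $E$ and locally integrable in $E^2$ for $t>0$. In particular, the
flow $\psi(t,t')$ from time $t'>0$ to time $t>0$ belongs to $\cD$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{small}
\int_t^{2t}\bigl(\|\na v\|_{L^\infty}+t^\e\|\na^2v\|_E\bigr)\,dt'
+t^\e\|v(t)\|_E\longrightarrow0\quad\text{as }t\to0.
\end{equation}
For the last term we used
$\|v(t)\|_{L^p}\leq\int_t^{2t}(t^{-1}\|v\|_{L^p}+\|D_tv\|_{L^p})\,dt'$ and
$\|v\|_{L^p}\lesssim\|v\|_{L^2}^{1-2\e}\|\na v\|_{L^2}^{2\e}$. We also have
$\int_0^t\|v\|_{L^\infty}\lesssim\sqrt t$ and
$\int_{t'}^t\|\na v\|_{L^\infty}\lesssim\sqrt{\log(t/t')}$. So two
trajectories starting from $x$ and $x'$ at time $0$ are at distance at most
$(|x-x'|+C\sqrt{t'})e^{C\sqrt{\log(t/t')}}$ at time $t$, for any $0<t'<t$.
Therefore $\psi(t)=\psi(t,0)$ is a well-defined area-preserving homeomorphism,
and it transports $\rho_0$ to $\rho(t)$.

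Next we express striated regularity through a group action. Let $\Om$ be a
$W^{k+2,p}$ domain with $k\geq1$, and let $\phi_\tau\in\cD$ be the flow of its
tangent field $Z$. It preserves $\Om$. For $Y=E$, $E^2$ or $L^p$, the maps
$g\mapsto g\circ\phi_\tau$ form a strongly continuous group on $Y$ with
generator $\p_Z$. Consequently
\[
Y_{Z,k}:=\{g:\ \p_Z^\ell g\in Y,\ 0\leq\ell\leq k\}
=\{g:\ \tau\mapsto g\circ\phi_\tau\ \text{is $C^k$ in $Y$ near }\tau=0\}.
\]
For $k=0$ we set $Y_{Z,0}=Y$. Since $Z\in E^2_{Z,k-1}$, the curve
$\tau\mapsto\phi_\tau-\Id$ is $C^k$ in $E^2$. Thus
$\zeta-\Id\in E^2_{Z,k}$ if and only if $\tau\mapsto\zeta\circ\phi_\tau-\Id$
is $C^k$ in $E^2$.

\smallskip
The main idea is that, over a short time interval, any two of the initial
configuration, the initial velocity and the final configuration determine the
third one analytically. To state this, let
\[
\sC[w]=I+\cof\na w,\qquad
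L[w](u,P)=-\dive\bigl(\sC[w]^T\sC[w]\na u\bigr)+\sC[w]\na P,
\]
where the first term of $L$ acts on each component of $u$. Suppose that the
particle with label $x$ has density $\rho(x)$ and position $x+w(t,x)$. With
$u=w_t$, system \eqref{INS} becomes
\begin{equation}\label{Lag}
\rho u_t+L[w](u,P)=0,\qquad \dive(\sC[w]^Tu)=0 .
\end{equation}
We often use the Piola identity
$\dive((\cof\na w)^Tu)=\cof\na w:\na u$.

For a Banach space $Y$ and $\mu\in\R$, let $C_\mu(Y)$ be the space of
functions $F:(0,T]\to Y$ for which
\[
\|F\|_{C_\mu(Y)}=\sup_{t}t^{-\mu}\|F(t)\|_Y
+\sup_{t/2\leq t'<t}t^{-\mu}\Bigl(\frac t{t-t'}\Bigr)^{\frac12}
\|F(t)-F(t')\|_Y<\infty .
\]
Products map $C_\mu\times C_{\mu'}$ into $C_{\mu+\mu'}$. Let $\YY_T$ be the
space of pairs $(y,\na P)$ for which, with $u=y_t$,
\[
\|(y,\na P)\|_{\YY_T}=\sup_{0<t\leq T}\|y(t)\|_t+\|u\|_{C_0(E)}
+\|(u_t,\na^2u,\na P)\|_{C_{-1}(E)}<\infty.
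\]
We call $(a,b)\in E^2\times E$ \emph{admissible} if it is real,
$\Id+a\in\cD$ and $\dive(\sC[a]^Tb)=0$. The next proposition is proved in
Sections \ref{sec3} and \ref{sec4}.

\begin{prop}\label{prop:map}
Let $\Om$ be a $W^{2,p}$ domain and
$\rho=\eta_1{\bf 1}_\Om+\eta_2{\bf 1}_{\Om^c}$. There are $c,C>0$ such that,
for every $T\in(0,1]$, there is a holomorphic map
$(a,b)\mapsto(y,\na P)\in\YY_T$ on the complex ball
\[
\cB_T=\{(a,b)\in E^2\times E:\ \|a\|_T+\|b\|_E<cT^{-\e}\}
\]
with the following properties.
\begin{itemize}
\item[(1)] The map is real on real data, and
$\|(y,\na P)\|_{\YY_T}\leq C\|b\|_E$.
\item[(2)] If $(a,b)$ is admissible, then $w=a+y$ and $P$ solve \eqref{Lag},
and $\Id+w(t)=\psi(t)\circ(\Id+a)\in\cD$. Here $\psi$ is the flow of the
solution of \eqref{INS} with data $(\rho,b)\circ(\Id+a)^{-1}$.
\item[(3)] At every point of $\cB_T$ and for every $t\in(0,T]$, the
differential of $a\mapsto a+y(t)$ is an automorphism of $E^2$.
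\item[(4)] At every point of $\cB_T$, the differential of
$b\mapsto(\PP y(T),\QQ(\sC[a]^Tb))$ is an isomorphism from $E$ onto
$E^2_\sigma\times\QQ E$.
\end{itemize}
\end{prop}

Since $\QQ(\sC[a]^Tb)=0$ for admissible data, the chain rule and the implicit
function theorem give the following corollary.

\begin{col}\label{col:23}
Let $\tau\mapsto(a_\tau,b_\tau)\in\cB_T$ be a continuous curve of admissible
data, with solutions $(y_\tau,\na P_\tau)$, and let $m\geq1$.
\begin{itemize}
\item[(i)] If $a_\tau$ and $b_\tau$ are $C^m$, then $(y_\tau,\na P_\tau)$ is
$C^m$ in $\YY_T$.
\item[(ii)] If $b_\tau$ is $C^m$ in $E$ and $a_\tau+y_\tau(t)$ is $C^m$ in
$E^2$ for some $t\in(0,T]$, then $a_\tau$ is $C^m$ in $E^2$.
\item[(iii)] If $a_\tau$ and $y_\tau(T)$ are $C^m$ in $E^2$, then $b_\tau$ is
$C^m$ in $E$.
\end{itemize}
\end{col}

Statement (ii) lets striated regularity travel backward in time. This yields
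the next proposition, which is proved in Section \ref{sec5}.

\begin{prop}\label{prop:prop}
Assume \eqref{data}, and that $\Om(t_0)$ is a $W^{k+2,p}$ domain with tangent
field $Z$ for some $t_0\geq0$. If $\psi(t,t_0)-\Id\in E^2_{Z,k}$ for one
$t>0$, then the same holds for all $t>0$.
\end{prop}

Statement (iii) applies only when $v_0\in L^p$. For $v_0\in L^2$ the integral
$\int_0^t\|\na v\|_{L^\infty}$ may diverge, and a separate argument is needed.
It is given in Section \ref{sec6}.

\begin{prop}\label{prop:conv}
Assume \eqref{data}, and that $\Om_0$ is a $W^{2,p}$ domain. If
$\psi(t)\in\cD$ for some $t>0$, then $v_0\in L^p$.
\end{prop}

In Section \ref{sec7} we compute the jump of the curvature at $t=0$. Let
$\gamma_0$ be the periodic parametrization of $\p\Om_0$ with
$\gamma_0'=Z(\gamma_0)$. Put
\[
\gamma(t)=\psi(t)\circ\gamma_0,\qquad K(t)=\gamma'(t)\wedge\gamma''(t),
\]
where primes denote derivatives in the parameter.

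\begin{prop}\label{prop:jump}
Under the assumptions of Theorem \ref{thm2}(2), for small $T>0$ we have
$\gamma(T)\in C^{k+1}$ and
$K(T)-|\gamma_0'|^3\,\kappa_*\circ\gamma_0\in W^{k-1/p,p}$.
\end{prop}

The last ingredient is geometric, and its proof is in the appendix.

\begin{lem}\label{lem:geo}
Let $\Om_0$ and $\Om_1$ be as in Theorem \ref{thm3}, with $\delta$ small.
There is $\zeta\in\cD$ with $\zeta(\Om_0)=\Om_1$, and
$\|\zeta-\Id\|_{E^2}\to0$ as $\delta\to0$. The field $\zeta-\Id$ has compact
support, and it belongs to $W^{k+2,p}$ if
$f_0,f_1\in W^{k+2,p}_{\rm loc}$.
\end{lem}

We now deduce the three theorems from these statements.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $v_0\in E$. We apply Proposition \ref{prop:map} with
$\Om=\Om_0$ and with $T$ so small that $(0,v_0)\in\cB_T$. Then
$y(t)=\psi(t)-\Id\in E^2$. If $k\geq1$, the pairs
\begin{equation}\label{curve}
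(a_\tau,b_\tau)=(\phi_\tau-\Id,\ v_0\circ\phi_\tau)
\end{equation}
form a continuous curve of admissible data in $\cB_T$ for small $\tau$. Since
$\rho_0\circ\phi_\tau=\rho_0$, they all correspond to the Eulerian data
$(\rho_0,v_0)$. Hence $y_\tau=y\circ\phi_\tau$ by Proposition
\ref{prop:map}(2). As $a_\tau$ is $C^k$, parts (i) and (iii) of Corollary
\ref{col:23} show that
\begin{equation}\label{equiv}
v_0\in E_{Z,k}\iff \psi(T)-\Id\in E^2_{Z,k}.
\end{equation}

Condition (a) means $v_0\in E_{Z,k}$, because $Z$ has compact support. So (a)
implies (b) by \eqref{equiv}. Proposition \ref{prop:prop} with $t_0=0$ shows
that (b) implies (c). If (c) holds, then $v_0\in E$ by Proposition
\ref{prop:conv}, and \eqref{equiv} gives (a).

Finally, let $\zeta\in\cD$ and $\zeta-\Id\in E^2_{Z,k}$. If $k=0$, then
$f\circ\zeta^{-1}$ is a $W^{2,p}_{\rm loc}$ defining function for the image of
$\{f<0\}$. If $k\geq1$, the trace theorem gives
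$(\zeta\circ\gamma_0)^{(k)}=(\p_Z^k\zeta)\circ\gamma_0\in W^{2-1/p,p}$. In
both cases $\zeta(\Om_0)$ is a $W^{k+2,p}$ domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Om(t_0)$ be a $W^{k+2,p}$ domain with $t_0>0$. The hypothesis of
Proposition \ref{prop:prop} holds trivially at $t=t_0$. Hence
$\psi(t,t_0)-\Id\in E^2_{Z,k}$ for all $t>0$. The last paragraph of the
previous proof, applied to $\Om(t_0)$, gives (1).

For (2), the curvature of $\p\Om(T)$ is $K(T)/|\gamma'(T)|^3$. The space
$W^{k-1/p,p}$ is stable under multiplication by $C^k$ functions and under
$C^{k+1}$ changes of parameter. By Proposition \ref{prop:jump}, this curvature
therefore belongs to $W^{k-1/p,p}$ if and only if $\kappa_*$ does. Part (1)
passes from the time $T$ to all positive times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By scaling we may take $T=1$. Let $\zeta$ be given by Lemma \ref{lem:geo} and
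put $z=\zeta-\Id$. We apply Proposition \ref{prop:map}(4) at the origin and
the inverse function theorem. For small $\delta$, they give a real
$v_0\in E_\sigma$ with $\|v_0\|_E\lesssim\|z\|_{E^2}$ such that
$y=\psi(1)-\Id$ satisfies $\PP y=\PP z$. Both maps preserve area, so
$\dive y=-\det\na y$ and $\dive z=-\det\na z$. Since $y-z$ is a gradient,
\[
\|\na(y-z)\|_{L^2}=\|\det\na y-\det\na z\|_{L^2}
\lesssim\|(\na y,\na z)\|_{L^\infty}\|\na(y-z)\|_{L^2}.
\]
For small $\delta$ this forces $y=z$, so $\Om(1)=\Om_1$. If $z\in W^{k+2,p}$
and $Z\in W^{k+1,p}$, then $z\in E^2_{Z,k}$, and Theorem \ref{thm1} gives (a).
\end{proof}

\section{Estimates for the linearized system}\label{sec3}

\subsection{The resolvent estimate}

Fix $\theta\in(\pi/2,\pi)$ with $\theta+\arccos(1/p)<\pi$. For $\la\neq0$ with
$|\arg\la|\leq\theta$ we consider
\begin{equation}\label{res}
\la\rho u-\Delta u+\na P=F,\qquad\dive u=\dive g,
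\end{equation}
where $F,g,\na\dive g\in E$. The estimate we need is
\begin{equation}\label{resest}
|\la|\,\|u\|_Y+\|(\na^2u,\na P)\|_Y
\lesssim\|F\|_Y+|\la|\,\|g\|_Y+\|\na\dive g\|_Y .
\end{equation}
Estimates of this type are known for two-phase Stokes systems; see \cite{MS}
and the references there. Equal viscosities allow a short proof, which we
include.

Subtracting $\QQ g$ from $u$ reduces the problem to $g=0$. In that case, for
any measurable $\rho$ with values in $\{\eta_1,\eta_2\}$, the Lax-Milgram lemma
gives a unique $u\in H^1_\sigma$, and
$|\la|\|u\|_{L^2}\lesssim\|F\|_{L^2}$. For $r=2$ and $r=p$ the Stokes estimate
gives $\|(\na^2u,\na P)\|_{L^r}\lesssim\|F-\la\rho u\|_{L^r}$. Thus
$u\in E^2$, and \eqref{resest} holds for $Y=L^2$. It only remains to bound
$|\la|\|u\|_{L^p}$ when $g=0$.

\begin{lem}\label{lem:flat}
If $\rho$ depends only on $x_2$, then \eqref{resest} holds for $Y=L^p$.
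\end{lem}

\begin{proof}
We use the following case of Shen's theorem \cite[Theorem 3.1]{Shen}. Let
$\mathcal T$ be a bounded sublinear operator on $L^2(\R^2)$ and let $m>2$.
Assume that
\[
\Bigl(\frac1{|B|}\int_B|\mathcal TF|^m\Bigr)^{\frac1m}
\leq N\Bigl(\frac1{|4B|}\int_{4B}|\mathcal TF|^2\Bigr)^{\frac12}
\]
for every disc $B$ and every bounded, compactly supported $F$ that vanishes on
$5B$. Then $\mathcal T$ is bounded on $L^p$ for $2<p<m$, with a norm depending
only on $p$, $m$, $N$ and its $L^2$ norm.

We take $m=p+1$ and $\mathcal TF=|\la u|$. By translation and scaling, it
suffices to show that $\|u\|_{L^m(B_1)}\lesssim1$, uniformly in $\la$, when
$F=0$ in $B_4$ and $\|u\|_{L^2(B_4)}=1$. Write $u=\na^\perp\varphi$ with
$\int_{B_4}\varphi=0$. Then
\begin{equation}\label{stream}
\Delta^2\varphi=\la\dive(\rho\na\varphi)\quad\text{in }B_4 .
\end{equation}
For concentric discs $B'\Subset B''\subset B_4$, any solution of
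\eqref{stream} satisfies
\begin{equation}\label{cacc}
\begin{aligned}
\|\varphi\|_{H^3(B')}&\lesssim(1+|\la|)\|\varphi\|_{H^1(B'')},\\
\|\na\varphi\|_{L^2(B')}&\lesssim\|\varphi\|_{L^2(B'')}
\qquad\text{if }|\la|\geq1 .
\end{aligned}
\end{equation}
The first bound is interior regularity for $\Delta^2$. For the second, test
\eqref{stream} with $\chi^4\bar\varphi$, where $\chi$ is a cut-off function in
$B''$. With norms in $L^2(B'')$, this gives
\[
\|\chi^2\Delta\varphi\|^2+|\la|\|\chi^2\na\varphi\|^2
\lesssim\|\chi^2\Delta\varphi\|\bigl(\|\chi\na\varphi\|+\|\varphi\|\bigr)
+|\la|\|\chi^2\na\varphi\|\|\varphi\| .
\]
We conclude by Young's inequality, since
$\|\chi\na\varphi\|^2\lesssim\|\chi^2\Delta\varphi\|\|\varphi\|+\|\varphi\|^2$.

If $|\la|\leq1$, the first bound in \eqref{cacc} proves the claim. Let
$|\la|\geq1$. Difference quotients of $\varphi$ in $x_1$ also solve
\eqref{stream}, so that
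\[
\|\p_1\varphi\|_{H^1(B_3)}\lesssim1,\qquad
\|(u,\p_1u)\|_{H^2(B_2)}\lesssim|\la| .
\]
This bounds $u_2=\p_1\varphi$ in $L^m(B_1)$. From $\na P=\Delta u-\la\rho u$
and $\na\p_1P=\Delta\p_1u-\la\rho\,\p_1u$ we get
$\|\p_1P\|_{H^1(B_2)}\lesssim|\la|$. Let $\chi$ be a cut-off function in $B_2$
equal to $1$ on $B_1$. Then $z=\chi u_1$ solves $\la\rho z-\Delta z=h$ with
$\|h\|_{L^m}\lesssim|\la|$. We multiply by $|z|^{m-2}\bar z$ and integrate.
The term $J=\int\na z\cdot\na(|z|^{m-2}\bar z)$ satisfies
\[
\operatorname{Re}J\geq\int|z|^{m-2}|\na z|^2\geq\frac{|J|}{m-1},
\]
so $|\arg J|\leq\arccos(1/p)$. By the choice of $\theta$, it follows that
$|\la|\|z\|_{L^m}\lesssim\|h\|_{L^m}\lesssim|\la|$.
\end{proof}

From now on $\Om$ is a $W^{2,p}$ domain and
$\rho=\eta_1{\bf 1}_\Om+\eta_2{\bf 1}_{\Om^c}$.

\begin{prop}\label{prop:res}
The estimate \eqref{resest} holds for $Y=E$ and $|\la|\geq1$.
\end{prop}

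\begin{proof}
Let $g=0$. We first treat solutions $(u,P)$ supported in a small disc $B_r$
centered on $\p\Om$. Choose coordinates and normalize the defining function so
that $f(0)=0$ and $\na f(0)=e_2$. Let $\chi$ be a cut-off function in $B_2$
equal to $1$ on $B_1$, and put
\[
\Phi(x)=\bigl(x_1,\ x_2+\chi(x/r)(f(x)-x_2)\bigr).
\]
By Morrey's inequality,
$\delta_r=\|\na\Phi-I\|_{L^\infty}+\|\na^2\Phi\|_{L^p}\to0$ as $r\to0$. The
pair $(\tilde u,\tilde P)=(u,P)\circ\Phi^{-1}$ solves \eqref{res} with a
density depending only on $x_2$, with
$\tilde g=(I-\cof\na\Phi^{-1})^T\tilde u$, and with a force $\tilde F$. By the
Piola identity and \eqref{GN},
\begin{multline*}
\|\tilde F-F\circ\Phi^{-1}\|_{L^p}+|\la|\|\tilde g\|_{L^p}
+\|\na\dive\tilde g\|_{L^p}\\
\lesssim\delta_r\bigl(|\la|\|\tilde u\|_{L^p}
+\|(\na^2\tilde u,\na\tilde P)\|_{L^p}\bigr).
\end{multline*}
For small $r$ these terms are absorbed in Lemma \ref{lem:flat}, and we obtain
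$|\la|\|u\|_{L^p}\lesssim\|F\|_{L^p}$.

In general, take a finite smooth partition of unity $(\chi_j)$ such that each
$\chi_j$ is supported either in one of these discs or in a region where $\rho$
is constant. We may assume that all the $\na\chi_j$ are supported in one disc
$B_R$. Write $u=\na^\perp\varphi$, and normalize $\varphi$ and $P$ to have mean
zero on $B_R$. The pair $(\na^\perp(\chi_j\varphi),\chi_jP)$ solves
\eqref{res} with $g=0$ and with force
\[
\chi_jF+O\bigl(|\la||\varphi|+|P|+|u|+|\na u|\bigr){\bf 1}_{B_R}.
\]
By the Sobolev-Poincar\'e inequality and the $L^2$ estimate, the last term is
bounded in $L^p$ by $C\|F\|_{L^2}$. We apply the first step or Lemma
\ref{lem:flat} to each piece and sum over $j$.
\end{proof}

\subsection{The evolution problem}

Let $\PP_\rho$ be the orthogonal projection of $L^2(\rho\,dx)$ onto
$L^2_\sigma$, and let $A=-\PP_\rho\rho^{-1}\Delta$ with domain $H^2_\sigma$.
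This operator is self-adjoint and nonnegative. For $g=0$, the solution of
\eqref{res} is $u=(\la+A)^{-1}\PP_\rho\rho^{-1}F$. Letting $\la\to+\infty$ in
Proposition \ref{prop:res} shows that $\PP_\rho$ is bounded on $E$. The same
proposition shows that $-A$ generates an analytic semigroup on $E_\sigma$, with
domain $E^2_\sigma$. We have $\|Az\|_E\approx\|\na^2z\|_E$ by the Stokes
estimate, and
\begin{equation}\label{semi}
\|A^je^{-tA}\|_{\mathcal L(E_\sigma)}\lesssim t^{-j}\qquad
(0<t\leq1,\ j=0,1,2).
\end{equation}

\begin{lem}\label{lem:evol}
The following statements hold with constants independent of $T\in(0,1]$.
\begin{itemize}
\item[(1)] Let $F,g_t,\na\dive g\in C_{\e-1}(E)$ and $g(0)=0$. The system
\[
\rho u_t-\Delta u+\na P=F,\qquad \dive u=\dive g,\qquad u(0)=0
\]
has a unique solution with
$\|(u_t,\na^2u,\na P)\|_{C_{\e-1}(E)}
\lesssim\|(F,g_t,\na\dive g)\|_{C_{\e-1}(E)}$.
\item[(2)] The operator $\Lambda_T=\int_0^Te^{-tA}dt$ maps $E_\sigma$ onto
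$E^2_\sigma$, and $\|\Lambda_Tb\|_T\approx\|b\|_E$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $u=\QQ g+z$, where $z'+Az=G:=\PP_\rho(\rho^{-1}F-\QQ g_t)$ and
$z(0)=0$. Normalize $\|G\|_{C_{\e-1}(E)}=1$ and fix $t\leq T$. With a smooth
cut-off, split $G=G_1+G_2$, where $G_1=0$ after time $t/4$ and $G_2=0$ before
time $t/8$. Let $z=z_1+z_2$ accordingly. On $[t/2,t]$ we have $z_1'=-Az_1$,
and \eqref{semi} gives $\|A^jz_1\|_E\lesssim t^{\e-j}$ for $j=1,2$. The
function $G_2$ vanishes at $0$, and its $C^{1/2}([0,t];E)$ seminorm is
$O(t^{\e-3/2})$. Maximal H\"older regularity for analytic semigroups
\cite[Theorem 4.3.1]{Lunardi} states that $z_2'$ and $Az_2$ then obey the same
H\"older bound; both vanish at $0$. These bounds give
$\|(z',Az)\|_{C_{\e-1}(E)}\lesssim1$. The pressure is estimated from the
equation.

(2) The upper bound follows from \eqref{semi} and $A\Lambda_T=I-e^{-TA}$. Let
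$h(\xi)=\xi/(e^\xi-1)$. By the spectral theorem,
$\Lambda_T^{-1}=A+T^{-1}h(TA)$ on $H^2_\sigma$. The function $h$ is
holomorphic near $\{|\xi|\leq1\}\cup\{|\arg\xi|\leq\pi-\theta\}$ and decays
exponentially there. Write $h(TA)$ as a Cauchy integral over the boundary of
this set. Proposition \ref{prop:res} then bounds it on $E_\sigma$, uniformly
for $T\leq1$. Hence $\|\Lambda_T^{-1}z\|_E\lesssim\|z\|_T$.
\end{proof}

\section{Analyticity of the Lagrangian solution map}\label{sec4}

This section contains the proof of Proposition \ref{prop:map}. The constants
do not depend on $T\leq1$, and $c$ is decreased finitely many times. By
\eqref{GN}, if $(y,\na P)\in\YY_T$ has norm $M$ and $u=y_t$, then
\begin{equation}\label{Ybounds}
\|\na^2y\|_{C_0(E)}+\|\na y\|_{C_\e(L^\infty)}
+\|\na u\|_{C_{\e-1}(L^\infty)}\lesssim M .
\end{equation}

\subsection{The system with frozen coefficients}

For $(a,b)\in\cB_T$, $|\la|\geq1/T$ and $|\arg\la|\leq\theta$, consider
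\[
\la\rho\hat u+L[a](\hat u,\hat P)=\rho b,\qquad\dive(\sC[a]^T\hat u)=0 .
\]
This is \eqref{res} with $F=\rho b+(L[0]-L[a])(\hat u,\hat P)$ and
$g=-(\cof\na a)^T\hat u$. By \eqref{GN} we have
$\|\na a\|_{L^\infty}\lesssim c$ and
$\|\na^2a\|_E\|\na\hat u\|_{L^\infty}\lesssim c\|\hat u\|_{1/|\la|}$. So for
small $c$, Proposition \ref{prop:res} and a Neumann series give a solution. It
is holomorphic in $(\la,a,b)$ and satisfies
$\|\hat u\|_{1/|\la|}+\|\na\hat P\|_E\lesssim\|b\|_E$.

Let $\mathcal C_t$ be the boundary of
$\{|\la|\geq1/t,\ |\arg\la|\leq\theta\}$, oriented upward. Define
\[
(y^0,\na P^0)(t)=\frac1{2\pi i}\int_{\mathcal C_T}e^{\la t}
\bigl(\la^{-1}\hat u,\na\hat P\bigr)\,d\la,\qquad u^0=y^0_t .
\]
Deforming $\mathcal C_T$ into $\mathcal C_t$, we find for every $j\geq0$ that
\[
\|\p_t^jy^0(t)\|_t+t\|\p_t^j\na P^0(t)\|_E\lesssim t^{-j}\|b\|_E .
\]
Hence $(y^0,\na P^0)\in\YY_T$ has norm $O(\|b\|_E)$ and is holomorphic in
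$(a,b)$. Moreover,
\[
\rho u^0_t+L[a](u^0,P^0)=0,\qquad\dive(\sC[a]^Tu^0)=0 .
\]
For $a=0$ we have $u^0=e^{-tA}\PP_\rho b$. For admissible $(a,b)$, the field
$u^0\circ(\Id+a)^{-1}$ is given in the same way by the $L^2$ semigroup of the
density $\rho\circ(\Id+a)^{-1}$. In that case $u^0(t)\to b$ in $L^2$ as
$t\to0$.

\subsection{The fixed point argument}

Let $\XX_T$ be the space of pairs $(u^1,\na P^1)$ with $u^1(0)=0$, normed by
\[
N=T^\e\|(u^1_t,\na^2u^1,\na P^1)\|_{C_{\e-1}(E)} .
\]
The pair $(\int_0^tu^1,\na P^1)$ has norm $O(N)$ in $\YY_T$. We look for
\[
y=y^0+\int_0^tu^1,\qquad u=u^0+u^1,\qquad P=P^0+P^1 .
\]
Then $w=a+y$ solves \eqref{Lag} if and only if $(u^1,P^1)$ solves the system
of Lemma \ref{lem:evol}(1) with
\begin{align*}
F&=(L[0]-L[a])(u^1,P^1)+(L[a]-L[a+y])(u,P),\\
g&=-(\cof\na a)^Tu^1-(\cof\na y)^Tu .
\end{align*}
Let $N\leq cT^{-\e}$ and $M=\|b\|_E+N$. Then $\na a$ and $\na y$ are $O(c)$ in
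$C_0(L^\infty)$. Up to further factors $\na a$ and $\na y$, the terms of $F$,
$g_t$ and $\na\dive g$ are of the following kinds:
\begin{gather*}
\na a\otimes(u^1_t,\na^2u^1,\na P^1),\qquad\na^2a\otimes\na u^1,\qquad
\na^2a\otimes\na y\otimes\na u,\\
\na y\otimes(u_t,\na^2u,\na P),\qquad\na^2y\otimes\na u,\qquad
\na u\otimes u .
\end{gather*}
By \eqref{GN} and \eqref{Ybounds}, the terms of the first line are
$O(\|a\|_TM)$ in $C_{\e-1}(E)$, and those of the second line are $O(M^2)$.
Also $g(0)=0$. Lemma \ref{lem:evol}(1) therefore defines a map on this ball of
$\XX_T$, whose values have norm at most $CT^\e(\|a\|_T+M)M$. All the terms are
multilinear, so the same estimates bound its Lipschitz constant by
$CT^\e(\|a\|_T+M)\lesssim c$.

For small $c$ this map is a contraction of the ball. Its fixed point is a
uniform limit of holomorphic iterates, so it is holomorphic in $(a,b)$. It is
real for real data, and it satisfies
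\begin{equation}\label{quad}
N\lesssim T^\e(\|a\|_T+\|b\|_E)\|b\|_E .
\end{equation}
This proves (1).

Let $(a,b)$ be admissible. Then $\p_t\det(I+\na w)=\dive(\sC[w]^Tu)=0$, and
$\na y(t)\to0$ uniformly as $t\to0$. Hence $\Id+w(t)\in\cD$. The pair
$(\rho,u)\circ(\Id+w)^{-1}$ is a strong solution of \eqref{INS} for $t>0$, and
its velocity is continuous in $L^2$ up to $t=0$. It therefore satisfies the
energy identity on $[0,T]$. Theorem \ref{thmA} gives (2).

\subsection{Invertibility of the partial differentials}

Equip $E^2$ with the norm $\|\cdot\|_T$. By (1) and the Cauchy estimates, on
half of the ball $\cB_T$ we have, for all $t\leq T$,
\[
\|D_ay(t)\|\lesssim T^\e\|b\|_E,\qquad\|D^2_{(a,b)}y(T)\|\lesssim T^\e .
\]
After decreasing $c$, the first bound gives (3). By \eqref{quad}, the
differential in (4) at the origin is
\[
b\longmapsto(\Lambda_T\PP_\rho b,\ \QQ b).
\]
Its inverse maps $(z,\na Q)$ to $\Lambda_T^{-1}z+\na Q-\PP_\rho\na Q$. By
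Lemma \ref{lem:evol}(2), this inverse is bounded uniformly in $T$. The second
Cauchy estimate and \eqref{GN} show that the differential at $(a,b)$ differs
from that at the origin by $O(T^\e(\|a\|_T+\|b\|_E))$. Decreasing $c$ once
more gives (4), and Proposition \ref{prop:map} is proved. \qed

\section{Propagation of striated regularity in both time directions}
\label{sec5}

We prove Proposition \ref{prop:prop}. Put $\Psi(t)=\psi(t,t_0)$ and
$U(t)=v(t)\circ\Psi(t)$. By assumption $\Psi(t)\in\cD$ for one $t>0$, and
hence for all $t>0$. In particular, every $\Om(t)$ with $t>0$ is a $W^{2,p}$
domain.

Fix $t_*>0$ and apply Proposition \ref{prop:map} with $\Om=\Om(t_*)$. For
$T\leq\min(1,t_*)$ let $I_*=(t_*-T/2,t_*+T/2)$. For $t'\in I_*$, the pair
\[
a=\psi(t',t_*)-\Id,\qquad b=v(t')\circ\psi(t',t_*)
\]
is admissible. We have $\|a\|_E\leq T\sup_{I_*}\|v\|_E$, and
$\|\na^2a\|_E$ and $\|b\|_E$ are bounded independently of $T$ and $t'$. So we
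can fix $T$ such that $(a,b)\in\cB_T$ for all $t'\in I_*$. Taking $t'<t_*$
shows that $U(t_*)\in E^2$.

We claim that, for $0\leq m\leq k$,
\begin{equation}\label{Hm}
\Psi(t)-\Id\in E^2_{Z,m}\quad\text{and}\quad U(t)\in E^2_{Z,m}
\qquad\text{for all }t>0 .
\end{equation}
The case $m=0$ has just been proved. Assume \eqref{Hm} for $m-1$. Since
$\p_Z^mU=Z\cdot\na\p_Z^{m-1}U$, we then have
\begin{equation}\label{gain}
U(t)\in E_{Z,m}\qquad\text{for all }t>0 .
\end{equation}
Let $t'<t''$ belong to $I_*$, and define
\[
a_\tau=\Psi(t')\circ\phi_\tau\circ\Psi(t_*)^{-1}-\Id,\qquad
b_\tau=U(t')\circ\phi_\tau\circ\Psi(t_*)^{-1}.
\]
For small $\tau$ this is a continuous curve of admissible data in $\cB_T$.
Since $\phi_\tau$ preserves $\Om(t_0)$, all these pairs correspond to the
Eulerian data $(\rho(t'),v(t'))$. By Proposition \ref{prop:map}(2),
\begin{align*}
\Id+a_\tau+y_\tau(t''-t')&=\Psi(t'')\circ\phi_\tau\circ\Psi(t_*)^{-1},\\
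\p_ty_\tau(t''-t')&=U(t'')\circ\phi_\tau\circ\Psi(t_*)^{-1}.
\end{align*}
By \eqref{gain}, $b_\tau$ is $C^m$ in $E$. Parts (i) and (ii) of Corollary
\ref{col:23} now show that
\[
\Psi(t')-\Id\in E^2_{Z,m}\iff\Psi(t'')-\Id\in E^2_{Z,m},
\]
and that in this case $U(t'')\in E^2_{Z,m}$.

Thus the set of $t>0$ with $\Psi(t)-\Id\in E^2_{Z,m}$ is open and closed in
$(0,\infty)$. It is not empty, so it equals $(0,\infty)$. Taking $t''=t_*$
gives $U(t_*)\in E^2_{Z,m}$ for every $t_*>0$. This proves \eqref{Hm} and the
proposition. \qed

\section{Integrability of the initial velocity}\label{sec6}

We prove Proposition \ref{prop:conv}. By assumption, $\psi(t)\in\cD$ for all
$t>0$. Put $w=\psi-\Id$ and $u=w_t=v\circ\psi$, and define
\[
\beta(t)=\|u(t)\|_E=\|v(t)\|_E,\qquad
\omega(t)=t^\e\bigl(\|w(t)\|_t+\beta(t)\bigr).
\]
Since $v(t)\to v_0$ in $L^2$, it suffices to show that $\beta$ is bounded near
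$t=0$.

\subsection{Smallness of the scaled norm}

We first show that $\omega(t)\to0$ as $t\to0$. By \eqref{small},
$\beta(t)=o(t^{-\e})$, and therefore $\|w(t)\|_E=o(t^{1-\e})$.

To estimate $\na^2w$, let $\Theta(t)=\psi(t)^{-1}$ and
$\Gamma=(\na\Theta)^{-1}\na^2\Theta$. Such coefficients also appear in
Constantin's Eulerian-Lagrangian approach \cite{Co}. With $\zeta=\psi(2t,t)$
we have $\Theta(t)=\Theta(2t)\circ\zeta$, so that
\[
\Gamma(t)=(\na\zeta)^{-1}\bigl[(\Gamma(2t)\circ\zeta)(\na\zeta,\na\zeta)
+\na^2\zeta\bigr].
\]
By \eqref{small}, $\|\na\zeta-I\|_{L^\infty}+t^\e\|\na^2\zeta\|_E\to0$. Hence
$n(t)=t^\e\|\Gamma(t)\|_E$ satisfies
\[
n(t)\leq(2^{-\e}+o(1))\,n(2t)+o(1).
\]
As $n$ is locally bounded on $(0,\infty)$, it follows that $n(t)\to0$. Now
$\|\Theta-\Id\|_E=\|w\|_E$, and \eqref{GN} gives
\[
\|\na\Theta-I\|_{L^\infty}\lesssim t^\e\|\Theta-\Id\|_t
\lesssim o(1)+n(t)\|\na\Theta\|_{L^\infty}.
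\]
So $\na\Theta\to I$ uniformly and $t^\e\|\na^2\Theta\|_E\to0$. The same then
holds for $\psi=\Theta^{-1}$, and $\omega(t)\to0$.

For small $t$, the pair $(w(t/2),u(t/2))$ therefore belongs to the ball
$\cB_t$ associated with $\Om_0$. Proposition \ref{prop:map} and
\eqref{Ybounds} give
\begin{equation}\label{smooth}
\|(u_t,\na^2u,\na P)(t)\|_E+t^{-\e}\|\na u(t)\|_{L^\infty}
\lesssim t^{-1}\beta(t/2).
\end{equation}

\subsection{An integral inequality}

Let $\bar w=\PP w$ and $\bar u=\PP u$. By \eqref{Lag},
$\QQ u=-\QQ((\cof\na w)^Tu)$. Using \eqref{GN} and \eqref{smooth}, we obtain
\[
\|\QQ u\|_E\lesssim\omega\beta,\qquad
\|\QQ u_t\|_E+\|(L[0]-L[w])(u,P)\|_E\lesssim\omega(t)\,t^{-1}\beta(t/2).
\]
In particular $\beta\leq2\|\bar u\|_E$ for small $t$. Apply
$\PP_\rho\rho^{-1}$ to the momentum equation in \eqref{Lag}, with
$\rho=\rho_0$. Since $\Delta\QQ u$ is a gradient, we find
\[
\bar u_t+A\bar u=h,\qquad\|h(t)\|_E\lesssim\omega(t)\,t^{-1}\beta(t/2).
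\]
Fix a small $t_1>0$ and put $G=\bar w_t+A\bar w$. Then
$G(t)=G(t_1)-\int_t^{t_1}h$, where $G(t_1)\in E$ because $w(t_1)\in E^2$.
Hence $\|G(t)\|_E=O(t^{-\e})$. As $\bar w(t)\to0$ in $E$, Duhamel's formula
gives $\bar w(t)=\int_0^te^{-(t-s)A}G(s)\,ds$. Integrating by parts on
$[t/2,t]$, we get
\[
\bar u(t)=e^{-\frac t2A}G(t/2)+\int_{t/2}^te^{-(t-s)A}h(s)\,ds
-\int_0^{t/2}Ae^{-(t-s)A}G(s)\,ds .
\]
By \eqref{semi} and Fubini's theorem, for $t\leq t_1$,
\begin{equation}\label{ineq}
\beta(t)\leq C\|G(t_1)\|_E
+C\int_0^{t_1}\min\Bigl(1,\frac st\Bigr)\omega(s)\beta(s/2)\frac{ds}s,
\end{equation}
where $C$ does not depend on $t_1$.

For $0<\mu<1$ we have
$\int_0^\infty\min(1,s/t)s^{-\mu-1}ds=C_\mu t^{-\mu}$. For $\delta>0$ let
\[
S_\delta=\sup_{0<t\leq t_1}\frac{\beta(t)}{t^{-\e/4}+\delta t^{-\e}},
\]
which is finite. Inequality \eqref{ineq} yields
$S_\delta\leq C\|G(t_1)\|_E+C'S_\delta\sup_{(0,t_1]}\omega$, with $C'$
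independent of $\delta$ and $t_1$. We choose $t_1$ so that the last term is
absorbed, and let $\delta\to0$. This gives $\beta(t)\lesssim t^{-\e/4}$.

Integrating $u$ from $0$, and $\na^2u$ from $t_1$ with the help of
\eqref{smooth}, we deduce $\|w(t)\|_t\lesssim t^{-\e/4}$. So
$\omega(s)\beta(s/2)\lesssim s^{\e/2}$, and \eqref{ineq} shows that $\beta$ is
bounded. \qed

\section{The jump of the curvature at the initial time}\label{sec7}

We prove Proposition \ref{prop:jump}. In this section the spaces $E$, $E^2$,
$\YY_T$ and the ball $\cB_T$ are built on the exponent $q$. We put
\[
\e=\tfrac12-\tfrac1q,\qquad\delta=\tfrac1q-\tfrac1p .
\]
The assumption on $q$ says that $0<\delta<\e$. We write $\rho=\rho_0$,
$y=\psi-\Id$ and $u=y_t$.

\subsection{Striated estimates near the initial time}

Every element of $\YY_T$ with norm $1$ satisfies
\begin{equation}\label{utp}
\|u_t(t)\|_{L^p}\lesssim t^{-1-\delta}.
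\end{equation}
To see this, let $d_h=(u(t)-u(t-h))/h$ for $0<h\leq t/2$. The H\"older bounds
in $\YY_T$ give
\[
\|d_h-u_t(t)\|_{L^q}+h\|\na^2d_h\|_{L^q}\lesssim t^{-1}(h/t)^{\frac12}.
\]
Since $\|z\|_{L^p}\lesssim\|z\|_{L^q}^{1-\delta}\|\na^2z\|_{L^q}^\delta$, we
obtain $\|d_{t/2}\|_{L^p}\lesssim t^{-1-\delta}$ and
$\|d_h-d_{h/2}\|_{L^p}\lesssim t^{-1}(h/t)^{\frac12}h^{-\delta}$. As
$\delta<\frac12$, summing over dyadic $h$ proves \eqref{utp}.

Fix $T$ and $\tau_0$ small. For $Y=L^p$ or $L^\infty$, let $\|g\|_{Y,k}$ be
the norm of $\tau\mapsto g\circ\phi_\tau$ in $C^k([-\tau_0,\tau_0];Y)$. These
norms obey the Leibniz rule. Corollary \ref{col:23}(i), applied to the curve
\eqref{curve}, shows that $\tau\mapsto y\circ\phi_\tau$ is $C^k$ in $\YY_T$.
Also $\tau\mapsto\na\phi_\tau$ is $C^k$ in $L^\infty$. By \eqref{Ybounds} and
\eqref{utp},
\begin{equation}\label{str}
\|\na y(t)\|_{L^\infty,k}\lesssim t^\e,\qquad
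\|\rho u_t(t)\|_{L^p,k}\lesssim t^{-1-\delta},\qquad
\|\rho u(T)\|_{L^p,k}<\infty .
\end{equation}
Since $\gamma'(t)-\gamma_0'=(\na y(t)\,Z)\circ\gamma_0$, it follows that
\begin{equation}\label{gam}
\|\gamma'(t)-\gamma_0'\|_{C^k}\lesssim t^\e .
\end{equation}

Let $\cR=\na^2(-\Delta)^{-1}\PP$. Then $\na^2v=-\cR(\rho(t)D_tv)$ and
$\na^2W_0=\cR(\rho v_0)$. For $\zeta\in\cD$ put
$\cR_\zeta F=(\cR(F\circ\zeta^{-1}))\circ\zeta$, and define $\QQ_\zeta$ in the
same way. With $\sC=\cof\na\zeta$, we have $\QQ_\zeta F=\sC\na Q$, where
$\dive(\sC^T\sC\na Q)=\dive(\sC^TF)$. Hence
\[
\QQ_\zeta=\sC\bigl(I+\QQ(\sC^T\sC-I)\bigr)^{-1}\QQ\,\sC^T
\]
when $\|\na\zeta-I\|_{L^\infty}$ is small. The entries of $\cR$ are
polynomials in the entries of $\QQ$. So $\cR_\zeta\in\mathcal L(L^p)$ is given
by a holomorphic function of $\na\zeta\in L^\infty$ near $I$. Now
\[
(\na^2v)\circ\psi\circ\phi_\tau
=-\cR_{\psi\circ\phi_\tau}\bigl((\rho u_t)\circ\phi_\tau\bigr),\qquad
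(\cR F)\circ\phi_\tau=\cR_{\phi_\tau}(F\circ\phi_\tau).
\]
By \eqref{str}, $\cR_{\psi(t)\circ\phi_\tau}-\cR_{\phi_\tau}$ is $O(t^\e)$ in
$C^k([-\tau_0,\tau_0];\mathcal L(L^p))$. Let $M=(\na v)\circ\psi$, so that
$\na M=((\na^2v)\circ\psi)(I+\na y)$. We conclude that
\begin{equation}\label{M}
\|\na M(t)\|_{L^p,k}\lesssim t^{-1-\delta},\qquad
\|\na M(t)+\cR(\rho u_t(t))\|_{L^p,k}\lesssim t^{\e-\delta-1},
\end{equation}
and that $\|\cR(\rho u(T))\|_{L^p,k}<\infty$. The second bound in \eqref{M} is
integrable at $t=0$.

\subsection{Restriction to the interface}

For $g\in W^{1,p}_{\rm loc}$ we have
\begin{equation}\label{trace}
\|(g\circ\gamma_0)'\|_{W^{k-1/p,p}}\lesssim\|\na g\|_{L^p,k}.
\end{equation}
Indeed, differentiating $\na(g\circ\phi_\tau)$ in $\tau$ bounds
$\na\p_Z^\ell g$ in $L^p$ for $\ell\leq k$. The trace theorem then applies to
$(g\circ\gamma_0)^{(\ell)}=(\p_Z^\ell g)\circ\gamma_0$, which has mean zero
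for $\ell\geq1$.

Along the curve, $\p_t\gamma'=(M\circ\gamma_0)\gamma'$. Since $M$ is
trace-free,
\begin{equation}\label{Kt}
\p_tK=\gamma'\wedge(M\circ\gamma_0)'\gamma' .
\end{equation}
Let us replace both factors $\gamma'$ by $\gamma_0'$. By \eqref{gam},
\eqref{M} and \eqref{trace}, the error is $O(t^{\e-\delta-1})$ in
$W^{k-1/p,p}$. Next let $S(t)\in H^1_{\rm loc}$ be a matrix field with
$\na S(t)=\cR(\rho u(t))$. Then
\[
\na\Bigl(\int_t^TM\,dt'-S(t)\Bigr)
=-\cR(\rho u(T))+\int_t^T\bigl(\na M+\cR(\rho u_t)\bigr)\,dt',
\]
and by \eqref{M} this is bounded in the norm $\|\cdot\|_{L^p,k}$, uniformly in
$t$. Integrating \eqref{Kt} over $[t,T]$ and using \eqref{trace}, we see that
\[
K(T)-K(t)-\gamma_0'\wedge(S(t)\circ\gamma_0)'\gamma_0'
\]
stays bounded in $W^{k-1/p,p}$ as $t\to0$.

By \eqref{gam}, $K(t)\to K(0)=|\gamma_0'|^3\kappa_0\circ\gamma_0$ uniformly.
Since $u(t)\to v_0$ in $L^2$, we have $S(t)\to\na W_0$ in $H^1_{\rm loc}$
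modulo constants. So the expression above converges to
$K(T)-|\gamma_0'|^3\kappa_*\circ\gamma_0$ in $H^{-1}$. By weak compactness,
the limit belongs to $W^{k-1/p,p}$. This proves Proposition \ref{prop:jump}.
\qed

\begin{rmk}\label{rmk:ex}
The criterion of Theorem \ref{thm2}(2) fails if the data are not assumed to
have any regularity related to $k$. Take $\eta_1=\eta_2=1$. Let
$\alpha\in C^3_c((1,2))$ fail to be $C^\infty$ near some point where
$\alpha'\neq0$. Put $W_0=\alpha(|x|)x^\perp$ and $v_0=-\Delta W_0$. Then
$v=e^{t\Delta}v_0$. The flow rotates the circle of radius $r$ by the angle
$\alpha(r)-\alpha_t(r)$, where $e^{t\Delta}W_0=\alpha_t(|x|)x^\perp$.

Choose a smooth domain whose boundary crosses $\{1\leq|x|\leq2\}$ along two
radial segments. Let $\Om_0$ be its image under the rotation by the angle
$-\alpha(|x|)$. Then $\Om_0$ is $C^3$, and $\Om(t)$ is $C^\infty$ for all
$t>0$.

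On the other hand, a curve $r\mapsto re^{i\vartheta(r)}$ has
$K=2\vartheta'+r\vartheta''+r^2\vartheta'^3$. By the computation leading to
\eqref{Kt}, $|\gamma_0'|^3\kappa_*$ is the sum of $K$ and its first variation
along $W_0$. For $\vartheta'=-\alpha'$ and the variation $\alpha$, this gives
\[
\kappa_*=\frac{2r^2\alpha'^3}{(1+r^2\alpha'^2)^{3/2}} .
\]
Suppose that $\kappa_*$ were a smooth function of arclength. Where
$\alpha'\neq0$, the property $\alpha\in C^j$ would make $\kappa_*$ a $C^j$
function of $r$, and so would imply $\alpha\in C^{j+1}$. This contradicts the
choice of $\alpha$. Hence $\kappa_*\notin W^{k-1/p,p}$ for large $k$.
\end{rmk}

\appendix
\section{Proof of Lemma \ref{lem:geo}}

The flow of a smooth vector field transversal to $\p\Om_0$ gives smooth
coordinates $(s,r)$ on an annular neighborhood of $\p\Om_0$, with $s$ in a
circle. After reparametrizing $r$, we may assume that they preserve area. In
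these coordinates $\Om_0=\{r<h_0(s)\}$ with $h_0\in W^{2-1/p,p}$.

Let $h_*$ be a mollification of $h_0$, and replace $r$ by $r-h_*(s)$. The new
coordinates are still smooth and area-preserving. They cover a strip
$\{|r|<d\}$, where $d$ does not depend on the mollification. The new function
$h_0$ has mean zero and is as small as we wish in $W^{2-1/p,p}$. For small
$\delta$, the implicit function theorem and the trace theorem give
$\Om_1=\{r<h_1(s)\}$ in this strip, with $h_1\to h_0$ in $W^{2-1/p,p}$ as
$\delta\to0$. Outside the strip the two domains coincide. Since their areas
are equal, $h_1$ has mean zero.

For $h$ of mean zero, let $H$ be its primitive of mean zero. A standard linear
extension operator gives a function $G$ supported in $\{|r|\leq d/2\}$, with
\[
G(s,0)=H(s),\qquad\|G\|_{W^{j+3,p}}\leq C_j\|h\|_{W^{j+2-1/p,p}}
\quad\text{for all }j\geq0 .
\]
If $h$ is small in $W^{2-1/p,p}$, then $G$ is small in $C^2$. The maps
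\[
\xi_h(s,r)=(s,\ r+\p_sG),\qquad\tilde\xi_h(s,r)=(s+\p_rG,\ r)
\]
are then diffeomorphisms of the strip, with the same Jacobian
$1+\p_s\p_rG$. So $\zeta_h=\xi_h\circ\tilde\xi_h^{-1}$ preserves area. It is
the identity for $|r|\geq d/2$, and it maps $\{r<0\}$ onto $\{r<h(s)\}$.

Composition and inversion are continuous on diffeomorphisms of class
$W^{2,p}$, and they preserve the class $W^{k+2,p}$. Thus $\zeta_h$ depends
continuously on $h$ in $W^{2,p}$, and it belongs to $W^{k+2,p}$ when
$h\in W^{k+2-1/p,p}$. The map $\zeta=\zeta_{h_1}\circ\zeta_{h_0}^{-1}$,
transported to the plane and extended by the identity, has all the required
properties. \qed

\end{document}
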